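\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\setlist[enumerate]{label=(\roman*)}

\def\G{\mathrm G}
\def\H{\mathrm H}
\def\M{\mathrm M}
\def\T{\mathrm T}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\k{\mathfrak k}
\def\m{\mathfrak m}
\def\t{\mathfrak t}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\Z{\mathcal Z}
\def\tlG{\tilde G}
\def\one{\mathbf 1}
\def\Kclass{\overline{\mathfrak s}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}

\title{The Bernstein projectors supported on a Moy--Prasad domain}
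\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a connected reductive group over a finite extension $F$ of $\mathbb Q_p$ with ramification index $e_F$. For each $r>e_Fp/(p-1)^2$, with no restriction on $\G$ or $p$, we divide the dual Lie algebra into invariant open and closed sets, called $r$-classes. We show that the inverse Fourier transform of the characteristic function of an $r$-class exponentiates to a Bernstein projector, which is supported on the Moy--Prasad domain $G_r$ and is given by an Euler--Poincar\'e formula. Suitable sums of these projectors are stable. For large $p$ the construction works for all $r>0$, and we prove the converse: every Bernstein projector supported on $G_r$ is a sum of ours. Our projectors then include those studied by Kim, Spice and Varma, and also those attached to the refined types of Kim and Murnaghan. The converse fails for elements of the Bernstein center that are not idempotent.
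\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$, with ramification index $e_F$, and a connected reductive $F$-group $\G$. We write $G=\G(F)$ and $\g=\Lie(\G)(F)$, and treat other groups in the same way. Let $\tlG$ be the set of classes of irreducible smooth complex representations of $G$. A \emph{Bernstein projector} is an idempotent of the Bernstein center $\Z(\G)$, viewed as an invariant distribution on $G$. A \emph{$G$-domain} is an invariant, open and closed set. Further notation is collected in Section \ref{sec:prelim}.

R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky \cite{BKV16} proved that the projector onto the representations of depth at most $r$ is supported on $G_{r+}$, and that a logarithm carries it to the inverse Fourier transform of the characteristic function of $\g^*_{-r}$. For $p\gg0$, Y.~Kim, L.~Spice and S.~Varma \cite[Theorem 1.1]{KSV20} obtained a similar description of the projector $E_{\Kclass}$ of a weak associate class $\Kclass$ of good unrefined minimal $K$-types of depth $r>0$. It is supported on $G_r$, and there it agrees with the inverse Fourier transform of the characteristic function of a $G$-domain $\g_{\Kclass}$ introduced in \cite{Kim04}. They raised the problem of extending this to the refined types of \cite{KM06,Kim07}.

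We construct projectors with these two properties for arbitrary $\G$ and $p$, and for large $p$ we find all of them. Choose a faithful $F$-rational representation of $\G$, and let $N$ be the larger of its dimension and $\dim\G$. We say that $p$ is \emph{large} if $p>4e_FN$.

\begin{hyp}\label{hyp}
Either $r>e_Fp/(p-1)^2$, or $r>0$ and $p$ is large.
\end{hyp}

The first alternative allows every $p$ and every $\G$, however wildly ramified. For comparison, the exponential series is guaranteed to converge on $\g_r$ when $r>e_F/(p-1)$.

In Section \ref{sec:classes} we partition $\g^*$ into $G$-domains, the \emph{$r$-classes}. To an $r$-class $\Omega$ and a cell $\sigma$ of a subdivision of the reduced building $\B$ we attach a compact open set $\Omega_\sigma\subset\Omega$. The inverse Fourier transform of $\one_{\Omega_\sigma}$ exponentiates to an idempotent $e_{\Omega_\sigma}$ supported on $G_{\sigma,r}$. Let $\tlG_\Omega$ consist of the $\pi\in\tlG$ on which some $e_{\Omega_\sigma}$ is nonzero.

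\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item The sets $\tlG_\Omega$ partition $\tlG$ into nonempty unions of Bernstein components. Write $E_\Omega$ for the corresponding projectors.
\item If $v$ is a vector in a smooth representation, then $E_\Omega v=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}e_{\Omega_\sigma}v$ for all sufficiently large finite convex subcomplexes $\Sigma$ of $\B$.
\item $E_\Omega$ is supported on $G_r$.
\item The push-forward $\log_!E_\Omega$ equals the inverse Fourier transform $\check\one_\Omega$, as a distribution on all of $\g$.
\end{enumerate}
\end{thm}

The $r$-classes are small, in the following sense. Given $X,X'\in\g^*$, conjugate their semisimple parts over $\bar F$ to elements $X_1,X_1'$ of $\Lie(\T)^*$, for one maximal torus $\T$, and put
\[
v(X,X')=\max_{w\in W}\ \min_{\lambda\in X_*(\T)}\val\langle X_1-wX_1',d\lambda(1)\rangle,
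\]
where $W$ is the absolute Weyl group. A \emph{ball of radius $s$} is a set of the form $\{X'\mid v(X,X')>-s\}$.

\begin{thm}\label{thm:balls}
There is a constant $c\geq0$, depending only on the $F$-group $\G$ and equal to $0$ if $p$ is large, with the following property. If $r$ satisfies Hypothesis \ref{hyp}, then each ball $\D$ of radius $s\geq r+c$ is a union of $r$-classes, and $\check\one_\D$ exponentiates to a stable Bernstein projector supported on $G_r$.
\end{thm}

For large $p$ we identify $\g^*$ with $\g$. We call a semisimple element \emph{$r$-reduced} if each of its nonzero root values has valuation at most $-r$.

\begin{thm}\label{thm:large}
Suppose that $p$ is large and $r>0$.
\begin{enumerate}
\item The $r$-classes are the sets $\Omega(\Gamma)={}^G(\Gamma+\h_{(-r)+})$, where $\Gamma$ is $r$-reduced and $\H=\mathrm C_\G(\Gamma)$.
\item If $\Gamma$ is good of depth $-r$, then $\Omega(\Gamma)=\g_{\Kclass}$ and $E_{\Omega(\Gamma)}=E_{\Kclass}$, where $\Kclass$ is the weak associate class determined by $\Gamma$. If $r$ is small enough in terms of $\G$, then, for every $r$-reduced $\Gamma$, the set $\tlG_{\Omega(\Gamma)}$ consists of the representations containing one of the refined types $(K_x^+,\phi)$, $x\in\B(\H)$, attached to $\Gamma$.
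\item A Bernstein projector is supported on $G_r$ if and only if it is a sum of projectors $E_\Omega$. A $G$-domain $\D\subset\g^*$ has $\check\one_\D$ supported on $\g_r$ if and only if it is a union of $r$-classes.
\end{enumerate}
\end{thm}

Part (ii), with Theorem \ref{thm:main}, recovers the theorem of \cite{KSV20} for large $p$ and gives the extension proposed there. Part (iii) says that, for large $p$, the projectors supported on the topologically unipotent set are exactly the exponentials of inverse Fourier transforms of characteristic functions of $G$-domains. It also shows that $E_{\Kclass}$ cannot be split without enlarging its support. One might expect every element of $\Z(\G)$ supported on $G_r$ to be a linear combination of the $E_\Omega$. This is false, as we show in Section \ref{sec:example}.

The proof of Theorem \ref{thm:main} uses neither character expansions nor any construction of types. We choose points of the building by optimizing the singular values of the form $(Z,Z')\mapsto\langle X,[Z,Z']\rangle$, much as Moy and Prasad optimize the depth of $X$. The optimal points form a convex set, and convexity gives the Euler--Poincar\'e formula. This last step follows the pattern of \cite{MS10,BKV16}. The passage from $\g$ to $G$ is Howe's orbit method \cite{How77}, in the form given by Boyarchenko and Sabitova \cite{BS08}. The converse combines the positivity of a projector with the vanishing of Steinberg characters on nontrivial unipotent elements.

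Several earlier works are close to this one. Moy and Savin \cite{MS20} and Bhattacharya and Chen \cite{BC25} give Euler--Poincar\'e formulas for projectors determined by unrefined types. Bhattacharya and Li \cite{BL26} prove stability of the positive-depth projectors of \cite{BC25}, for split groups and with restrictions on $p$. Those projectors see only the leading term of $\Gamma$. For refined types and $p\gg0$, the Fourier identity restricted to $G_{0+}$ goes back to Kim \cite{Kim07}. For tame groups with $p\nmid|W|$, Dat and Fintzen \cite{DF26} use Yu's characters to build systems of idempotents that cut out the blocks over $\overline{\mathbb Z}[1/p]$. Their systems are the counterpart of ours for large $p$ and small $r$, and one can presumably extract that case of Theorem \ref{thm:main}(i)--(iii) from their work. The main new points here are the treatment of arbitrary groups and primes, stability beyond the leading term, and the converse.

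We do not treat fields of positive characteristic, nor the range $r\leq e_Fp/(p-1)^2$ for small $p$. We also do not know whether Theorem \ref{thm:large}(iii) has an analogue for small $p$.

\section{Notation and preliminaries}\label{sec:prelim}

Normalize $\val$ on $\bar F$ by $\val(F^\times)=\mathbb Z$, let $\varpi$ be a uniformizer, and put $\epsilon=e_F/(p-1)$. Hypothesis \ref{hyp} is in force throughout.

\subsection{Depth functions and the building}\label{ss:depth}

A \emph{depth function} on a finite-dimensional vector space is a function $d$ for which there is a \emph{splitting basis} $(v_i)$, meaning that $d(\sum c_iv_i)=\min_i(\val(c_i)+d(v_i))$. Every subspace is spanned by part of a splitting basis. Depth functions pass to duals, tensor products, exterior powers and scalar extensions. The \emph{singular depths} $s_1\leq s_2\leq\cdots$ of a linear map or bilinear form $A$ are defined by $s_1+\dots+s_k=d(\wedge^kA)$. If $A$ is an endomorphism whose eigenvalues have valuations $\mu_1\leq\mu_2\leq\cdots$, then
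\begin{equation}\label{eq:newton}
s_1+\dots+s_k\leq\mu_1+\dots+\mu_k.
\end{equation}

Let $F'/F$ be a finite Galois extension splitting all maximal tori of $\G$, and embed $\B$ in $\B(\G,F')$ \cite{Rou77}. For $x\in\B$, we define $\g_{x,t}$, and $G_{x,t}$ for $t>0$, by intersecting the Moy--Prasad filtrations over $F'$ with $\g$ and $G$. For tamely ramified $\G$ these are the usual filtrations. For wild groups, where several conventions exist, this fixes ours. Put $\g_t=\bigcup_x\g_{x,t}$ and $G_t=\bigcup_xG_{x,t}$. Let $d_x$ be the depth function with $\g_{x,t}=\{d_x\geq t\}$, and define $\g^*_{x,t}$ by the dual depth function. We use the following standard facts.
\begin{itemize}
\item We have $d_x([Z,Z'])\geq d_x(Z)+d_x(Z')$. The eigenvalues of $Z$ in any algebraic representation have valuation at least $d_x(Z)$.
\item On the apartment of a maximal split torus, one basis $(Z_i)$ of weight vectors splits all the $d_x$, and $x\mapsto d_x(Z_i)$ is affine. In particular $x\mapsto d_x(Z)$ is concave.
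\item For $y$ near $x$ we have $\g_{x,t+}\subset\g_{y,t+}\subset\g_{y,t}\subset\g_{x,t}$, and likewise for $\g^*$ and $G$. The group $G_{x,0+}$ fixes a neighborhood of $x$.
\end{itemize}

\subsection{The Fourier transform and the Bernstein center}

Fix a character $\Lambda$ of $F$ that is trivial on the maximal ideal but not on the ring of integers. For $X\in\g^*$ put $\Lambda_X=\Lambda(\langle X,\cdot\rangle)$. We use dual Haar measures on $\g$ and $\g^*$, and write
\[
\check\varphi(Z)=\int_{\g^*}\varphi(X)\Lambda_X(-Z)\,dX,
\]
in the sense of distributions when $\varphi$ does not have compact support. The annihilator of $\g_{x,r}$ is
\[
L_x:=\g^*_{x,(-r)+}.
\]
For $z\in\Z(\G)$ we have $z(f)=(z*f^\vee)(1)$, where $f^\vee(g)=f(g^{-1})$. A distribution is \emph{supported} on a set if it kills the test functions vanishing there. Bernstein projectors are self-adjoint. So, if $z$ is a projector and $e\in C_c^\infty(G)$ is a self-adjoint idempotent, then
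\begin{equation}\label{eq:pos}
\|z*e\|_2^2=(z*e)(1)=z(e^\vee).
\end{equation}

\subsection{The exponential map and convolution}

Let $\g_{\exp}$ be the set of elements whose eigenvalues in our faithful representation have valuation greater than $\epsilon$. The exponential is an equivariant analytic isomorphism of $\g_{\exp}$ onto a $G$-domain in $G$, and it preserves stable conjugacy. Its Jacobian is a unit, so we normalize Haar measure on $G$ to make it measure preserving. It maps $\g_{x,t}$ onto $G_{x,t}$ for $t>\epsilon$. If $p$ is large, then $\g_{0+}\subset\g_{\exp}$, because positive valuations of eigenvalues are at least $1/N$, and the same is true for all $t>0$.

Suppose that $\k\subset\g_{x,0+}$ is a lattice and a Lie subalgebra, and that $L\subset\g$ is a $\k$-stable lattice. Long products of operators in $\ad\k$ kill $L/\varpi L$, which has dimension at most $N$. Hence $\ad(\k)^NL\subset\varpi L$, and
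\begin{equation}\label{eq:engel}
p^{-k}\ad(\k)^jL\subset\varpi^{\lfloor j/2N\rfloor}L\qquad\text{whenever }j\geq2ke_FN.
\end{equation}

The next lemma is a variant of the argument of \cite{BS08}. We allow conjugation by a group larger than $\exp\k$, which is what lets us include $p=2$.

\begin{lm}\label{lm:KV}
Suppose either that $\k=\g_{x,r}$ with $r>e_Fp/(p-1)^2$, or that $p$ is large and $\k\subset\g_{x,0+}$ is a lattice and a Lie subalgebra. Then $\exp\k$ is a group, and
\[
(f_1\circ\log)*(f_2\circ\log)=(f_1*f_2)\circ\log
\]
for all $G_{x,0+}$-invariant $f_1,f_2\in C_c^\infty(\g)$ supported on $\k$. In the second case, $\Lambda_X\circ\log$ is a character of $\exp\k$ whenever $\Lambda_X$ is trivial on $[\k,\k]$.
\end{lm}

\begin{proof}
Put $\theta=p/(p-1)$. Call a Lie polynomial in $Y,Z$ \emph{$m$-bounded} if it has $p$-integral coefficients after multiplication by $p^k$, for some integer $k\leq(m\theta-1)/(p-1)$. We first find Lie series $P=\sum_{m\geq1}P_m$ and $Q=\sum_{m\geq1}Q_m$, with $P_m,Q_m$ homogeneous of degree $m$ and $m$-bounded, such that
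\begin{equation}\label{eq:KV}
\log(\exp Y\exp Z)=e^{\ad P}Y+e^{\ad Q}Z.
\end{equation}
The part of degree $m+1$ of the left side has denominator dividing $p^{\lfloor m/(p-1)\rfloor}$ \cite[Chapter II, \S8]{Bou72}, so is $m$-bounded. Since the $p$-adic valuation of $j!$ is at most $(j-1)/(p-1)$, induction shows that each term $\frac1{j!}\ad P_{m_1}\cdots\ad P_{m_j}Y$ with $j\geq2$ and $\sum m_i=m$ is $m$-bounded. The same holds for $Q$. So \eqref{eq:KV} asks that $[P_m,Y]+[Q_m,Z]$ be a given $m$-bounded polynomial. This is solvable, because every integral Lie polynomial of degree at least $2$ has the form $[P',Y]+[Q',Z]$ with $P',Q'$ integral.

Now take $Y,Z\in\k$. In the first case, $P_m$ and $Q_m$ have depth at least
\[
mr-(m\theta-1)\epsilon=\epsilon+m(r-\theta\epsilon)>\epsilon.
\]
In the second case, $k\leq(m\theta-1)/(p-1)$ implies $m-1\geq2ke_FN$, so \eqref{eq:engel} gives $P_m,Q_m\in\k$. In both cases the series converge, and $\exp P$ and $\exp Q$ lie in $G_{x,0+}$ and normalize $\k$. Thus $\exp\k$ is a group.

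The same estimates show that an $m$-bounded polynomial of degree $m+1$ defines a strict contraction for $d_x$ on $\k\times\k$. Hence $(Y,Z)\mapsto(e^{\ad P}Y,e^{\ad Q}Z)$ is an isometry of $\k\times\k$ into itself, and so a measure-preserving bijection. It leaves $f_1(Y)f_2(Z)$ unchanged, and it turns $\log(\exp Y\exp Z)$ into the sum of the two coordinates. This proves the convolution formula. In the second case $e^{\ad P}Y-Y$ and $e^{\ad Q}Z-Z$ lie in $[\k,\k]$, which gives the last assertion.
\end{proof}

\subsection{Admissible sets and their idempotents}

A subset $C$ of $\g^*$ is \emph{$x$-admissible} if it is a finite union of cosets of $L_x$ and is stable under $G_{x,0+}$. Then $\check\one_C$ is supported on $\g_{x,r}$, and we put $e_C=\check\one_C\circ\log$. This function does not depend on $x$. For $y$ near $x$, every $y$-admissible set is $x$-admissible.

\begin{lm}\label{lm:idem}\hfill
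\begin{enumerate}
\item For $x$-admissible $C$ and $C'$, the function $e_C$ is a self-adjoint idempotent and $e_C*e_{C'}=e_{C\cap C'}$. In particular, if $C$ is covered by $x$-admissible sets $C_i$ and $e_C$ is nonzero on a representation, then so is some $e_{C_i}$.
\item If $C$ and $C'$ are disjoint, and admissible at possibly different points, then $e_C*e_{C'}=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) follows from Lemma \ref{lm:KV} and the compactness of $C$. For (ii), both functions are self-adjoint idempotents, so
\[
\|e_C*e_{C'}\|_2^2=(e_C*e_{C'})(1)=\int_Ge_C\overline{e_{C'}}=\vol(C\cap C'),
\]
by the Plancherel formula on $\g$.
\end{proof}

\section{Optimal points and $r$-classes}\label{sec:classes}

Put $n=\dim\G$. For $X\in\g^*$, let $B_X(Z,Z')=\langle X,[Z,Z']\rangle$, and let $s_i(x,X)$ be the singular depths of $B_X$ for $d_x$. Define $\beta_0(x,X)=\min(d_x(X),-r)$ and, for $1\leq k\leq n$,
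\[
\beta_k(x,X)=\sum_{i\leq k}\min(s_i(x,X),-r)=\min_{0\leq j\leq k}\bigl(d_x(\wedge^jB_X)-(k-j)r\bigr).
\]
We order the vectors $\beta=(\beta_0,\dots,\beta_n)$ lexicographically. If $Y\in\g^*_{x,-r}$, then $d_x(B_Y)\geq-r$. Expanding the minors of $B_X+B_Y$ gives $\beta_k(x,X+Y)\geq\beta_k(x,X)$, so by symmetry
\begin{equation}\label{eq:coset}
\beta(x,X+Y)=\beta(x,X)\qquad(Y\in\g^*_{x,-r}).
\end{equation}

On an apartment, $\beta_k(\cdot,X)$ is the minimum of finitely many functions of the form
\[
x\mapsto\textstyle\sum\pm d_x(Z_i)+m-jr,
\]
where the sum has at most $2n$ terms, $m\in\mathbb Z$ and $0\leq j\leq n$. In particular it is concave. The family of all such functions is finite modulo $\mathbb Z$, and is stable under the stabilizer of the apartment. The hyperplanes on which two of them agree, together with the walls, therefore define a $G$-invariant, locally finite subdivision of $\B$ into relatively open polytopes, which we call \emph{cells}. Each $\beta_k(\cdot,X)$ is affine on closed cells, and $\g_{x,r}$ is constant on cells. If $x$ and $x'$ lie in one closed cell $\bar\sigma$, then
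\begin{equation}\label{eq:adjacent}
L_x\subset L_\sigma\subset\g^*_{x',-r},\quad\text{and $G_{x,0+}$ fixes $\bar\sigma$ pointwise.}
\end{equation}
Every bounded set lies in a finite convex subcomplex, for example in $\{x\mid d_x\geq d_{x_0}-m\}$ with $x_0$ special and $m$ sufficiently divisible.

Let $\mathcal V$ be the set of values of $\beta$ at vertices. There are finitely many orbits of vertices, so each coordinate ranges over a discrete set that is bounded above. Hence every nonempty subset of $\mathcal V$ has a largest element.

\begin{lm}\label{lm:optimal}
Let $\B_r(X)$ be the set of points at which $\beta(\cdot,X)$ is largest.
\begin{enumerate}
\item $\B_r(X)$ is a nonempty, closed, convex subcomplex.
\item If $x\notin\B_r(X)$, then $\beta(x',X)>\beta(x,X)$ for a vertex $x'$ of some closed cell containing $x$.
\item If $x\in\B_r(X)$ and $X'\in X+L_x$, then $x\in\B_r(X')$.
\end{enumerate}
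\end{lm}

\begin{proof}
On a closed cell, the lexicographic maximum of an affine function is attained exactly on a face. So the maximum over $\B$ exists and is attained on a subcomplex, which is convex by concavity. If $x$ is not in it, then concavity gives $\beta(y,X)>\beta(x,X)$ for all $y\neq x$ on the segment from $x$ to a point of $\B_r(X)$. Taking $y$ near $x$ gives (ii). Thus a local maximum is a global one. For $y$ near $x$ we have $L_x\subset L_y$, so $\beta(y,X')=\beta(y,X)$ by \eqref{eq:coset}. This gives (iii).
\end{proof}

\begin{df}
The \emph{$r$-classes} are the classes of the smallest equivalence relation on $\g^*$ under which $X$ is equivalent to its $G$-conjugates and to the elements of $X+L_x$, for every $x\in\B_r(X)$. For an $r$-class $\Omega$, put
\[
\Omega_x=\{X\in\Omega\mid x\in\B_r(X)\}.
\]
\end{df}

The $r$-classes are invariant and open, hence are $G$-domains. The largest value of $\beta(\cdot,X)$ is constant on $\Omega$, so $\Omega_x$ is bounded. By Lemma \ref{lm:optimal}, the set $\Omega_x$ is $x$-admissible and depends only on the cell $\sigma$ containing $x$, so we also write $\Omega_\sigma$. Moreover $\Omega=\bigcup_x\Omega_x$, and $\Omega_\tau\subset\Omega_\sigma$ if $\sigma\subset\bar\tau$.

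\section{The proof of Theorem \ref{thm:main} --- convexity gives a projector}

\begin{lm}\label{lm:exhaust}
On every nonzero smooth representation $V$, some $e_{\Omega_x}$ is nonzero.
\end{lm}

\begin{proof}
For a vertex $x$ and $b\in\mathcal V$, the set $D(x,b)=\{X\mid\beta(x,X)\geq b\}$ is $x$-admissible. For $t\geq r$, some $D(x,b)$ contains $\g^*_{x,(-t)+}$, whose idempotent is the projection to the $G_{x,t}$-fixed vectors. So $e_{D(x,b)}V\neq0$ for some $(x,b)$. Choose such a pair with $b$ largest.

By Lemma \ref{lm:optimal}(ii), each element of $D(x,b)$ lies either in some $\Omega_x$, or in some $D(x',b')$ with $b'>b$ and $x,x'$ in a common closed cell. The latter sets are $x$-admissible, by \eqref{eq:coset} and \eqref{eq:adjacent}, and their idempotents kill $V$. Now apply Lemma \ref{lm:idem}(i).
\end{proof}

For a finite subcomplex $\Sigma$, put $u_{\Omega,\Sigma}=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}e_{\Omega_\sigma}$.

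\begin{lm}\label{lm:EP}
If $\Sigma$ is convex and contains $x_0$, then $u_{\Omega,\Sigma}*e_{\Omega_{x_0}}=e_{\Omega_{x_0}}$.
\end{lm}

\begin{proof}
Given a cell $\sigma\subset\Sigma$, let $\sigma'\subset\Sigma$ be the cell reached by moving slightly from a point $x\in\sigma$ towards $x_0$. Working in an apartment, we see that $\sigma'$ does not depend on $x$. The set $\Omega_\sigma\setminus\Omega_{\sigma'}$ is $x$-admissible. It is disjoint from $\Omega_{x_0}$, because the sets $\B_r(X)$ are convex. Lemma \ref{lm:idem}(ii) gives
\[
e_{\Omega_\sigma}*e_{\Omega_{x_0}}=e_{\Omega_{\sigma'}}*e_{\Omega_{x_0}}.
\]

Fix a cell $\tau\subset\Sigma$, and let $U_\tau\subset\bar\tau$ be the union of the cells $\sigma$ with $\sigma'=\tau$. The sum of $(-1)^{\dim\sigma}$ over these cells is the compactly supported Euler characteristic of $U_\tau$. If $x_0\in\tau$, then $U_\tau=\bar\tau$ and the sum is $1$. Otherwise $x_0\notin U_\tau$, and, in an apartment containing $\tau$ and $x_0$, each ray from $x_0$ meets $U_\tau$ in the empty set or a half-open interval. The sum is then $0$.
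\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a smooth representation $V$, let $V_\Omega$ be the subrepresentation $\sum_xe_{\Omega_x}V$. By Lemma \ref{lm:idem}(ii), $e_{\Omega'_x}$ kills $V_\Omega$ when $\Omega'\neq\Omega$. Hence all our idempotents kill both $V/\sum V_\Omega$ and $V_\Omega\cap\sum_{\Omega'\neq\Omega}V_{\Omega'}$. By Lemma \ref{lm:exhaust}, we get $V=\bigoplus V_\Omega$. This decomposition is functorial, so it comes from idempotents $E_\Omega\in\Z(\G)$. Each vector is a finite sum of vectors $e_{\Omega'_x}v'$, so (ii) follows from Lemmas \ref{lm:EP} and \ref{lm:idem}(ii). Since $E_\Omega*e_{\Omega_x}=e_{\Omega_x}$, we have $E_\Omega\neq0$, and (i) follows.

Apply (ii) to the regular representation. For $f\in C_c^\infty(G)$ it gives $E_\Omega(f)=\int u_{\Omega,\Sigma}f$ for large $\Sigma$, which proves (iii).

For (iv), note that $u_{\Omega,\Sigma}\circ\exp$ is the inverse Fourier transform of $\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}\one_{\Omega_\sigma}$. This sum vanishes off $\Omega$. At $X\in\Omega$, it is the Euler characteristic of $\Sigma\cap\B_r(X)$, which is $1$ as soon as this convex set is nonempty. A compact subset of $\Omega$ is covered by finitely many $\Omega_x$. So on any given compact set the sum equals $\one_\Omega$ for large $\Sigma$.
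\end{proof}

If $\D$ is a union of $r$-classes, then $E_\D=\sum_{\Omega\subset\D}E_\Omega$ is a Bernstein projector supported on $G_r$, with $\log_!E_\D=\check\one_\D$. Indeed, on each test function both sums are finite.

\section{The proof of Theorems \ref{thm:balls} and \ref{thm:large}(i) --- the shape of an $r$-class}

\subsection{Two lemmas}

The first is a Hodge--Newton decomposition, as in \cite{Kat79}, with an error term.

\begin{lm}\label{lm:HN}
Let $A$ be an endomorphism of a space $V$ with a depth function, and let $s_i$ be its singular depths. Let $V=V_1\oplus V_2$ be $A$-stable, with $0<k=\dim V_1<\dim V$, and suppose that each eigenvalue on $V_1$ has smaller valuation than each eigenvalue on $V_2$. Suppose also that
\[
\val\det(A|_{V_1})\leq s_1+\dots+s_k+\delta\quad\text{and}\quad s_{k+1}\geq s_k+2\delta
\]
for some $\delta\geq0$. Then the two projections have depth at least $-\delta$, and
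\[
d\bigl((A|_{V_1})^{-1}\bigr)\geq-s_k-\delta,\qquad d(A|_{V_2})\geq s_{k+1}-2\delta.
\]
\end{lm}

\begin{proof}
In a splitting basis whose first $k$ vectors span $V_1$, write $A=\left(\begin{smallmatrix}A_1&A_3\\0&A_2\end{smallmatrix}\right)$. Up to sign, the entries of $A_1^{-1}$, $A_1^{-1}A_3$ and $A_2$ are minors of $A$, of sizes $k-1$, $k$ and $k+1$, divided by $\det A_1$. So these three maps have depths at least $-s_k-\delta$, $-\delta$ and $s_{k+1}-\delta$. The space $V_2$ is the graph of the solution $C$ of $A_1C+A_3=CA_2$, namely
\[
C=-\sum_{j\geq0}A_1^{-j}(A_1^{-1}A_3)A_2^j.
\]
The series converges by the assumption on eigenvalues, and each term has depth at least $-\delta$. All the assertions follow.
\end{proof}

The second is a familiar application of successive approximation.

\begin{lm}\label{lm:Hensel}
Let $x\in\B$ and $X\in\g$. Let $\g=\h\oplus\m$ be a decomposition whose projections have depth at least $-\delta$ for $d_x$. Suppose that $\ad X$ preserves $\m$ and has there an inverse of depth at least $t$. Let $Y\in\g_{x,-a}$. Assume either that $t-a>2\delta+\epsilon$, or that $p$ is large, $\delta=0$ and $t>a$. Then $X+Y$ is $G_{x,0+}$-conjugate to $X+Y'$ for some $Y'\in\h$ with $d_x(Y'-Y_\h)>-a-\delta$.
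\end{lm}

\begin{proof}
We use only that $Y_\h$ and $Y_\m$ have depth at least $-a-\delta$. Choose $Z\in\m$ with $[Z,X]=-Y_\m$, so that $d_x(Z)\geq d_x(Y_\m)+t\geq t-a-\delta$. Then $\exp Z\in G_{x,0+}$ carries $X+Y$ to $X+Y_\h+R$, where
\[
R=[Z,Y]+\sum_{j\geq2}\frac1{j!}\ad(Z)^{j-1}\bigl([Z,Y]-Y_\m\bigr).
\]
In the first case, $d_x(R)\geq d_x(Y_\m)+t-a-\delta-\epsilon$. In the second, \eqref{eq:engel} gives $d_x(R)>d_x(Y_\m)$. Either way, both components of $R$ have depth greater than $d_x(Y_\m)$. Since $d_x$ takes discrete values, iteration converges and proves the lemma.
\end{proof}

\subsection{Arbitrary groups}

\begin{prop}\label{prop:wild}
There is $c$, depending only on $\G$, such that $v(X,X')>-r-c$ whenever $X$ and $X'$ lie in the same $r$-class.
\end{prop}

\begin{proof}
Write $O(1)$ for a quantity bounded in terms of $\G$ alone. Identify $\g^*$ with $\g$ by an invariant form. Since $G$ acts cocompactly on $\B$, this changes depths by $O(1)$. The function $v$ is invariant and ultrametric, so we may assume that $X'\in X+L_x$ with $x\in\B_r(X)$. By Lemma \ref{lm:optimal}(iii), we may also assume that $X$ is regular semisimple, with centralizer $\T$.

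Let $s_i$ be the singular depths of $\ad X$ at $x$, and $\mu_i$ the valuations of its eigenvalues. We claim that
\begin{equation}\label{eq:approx}
\min(s_i,-r)=\min(\mu_i,-r)+O(1).
\end{equation}
Up to $O(1)$, the left side is the same at all points of $\B_r(X)$. This closed convex set is $T$-stable, so contains a fixed point of the maximal compact subgroup of $T$. Such fixed points form a set that is compact modulo $T$, because that subgroup contains strongly regular elements. There are finitely many conjugacy classes of tori. So at such a point $d_x$ is within $O(1)$ of a depth function on $\g\otimes F'$ split by the root decomposition, and for the latter $s_i=\mu_i$. This proves \eqref{eq:approx}.

Let $C$ be a large constant. There is $t\in[r+C,r+4NC]$ such that no $\mu_i$ lies in $[-t-C,-t+C]$. Let $\h$ and $\m$ be the sums of the eigenspaces of $\ad X$ with valuation greater than and less than $-t$. They are defined over $F$, and $\h$ is the Lie algebra of a connected reductive subgroup $\H\supset\T$. If $\m\neq0$, then by \eqref{eq:approx} Lemma \ref{lm:HN} applies with $\delta=O(1)$, independent of $C$. For $C$ large enough, it and Lemma \ref{lm:Hensel} show that $d_x(\ad X|_\h)\geq-t$, and that $X'$ is conjugate to $X+Y'$ with $Y'\in\h$ and $d_x(Y')\geq-t$. If $\m=0$, this is immediate from \eqref{eq:approx}.

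Conjugate the semisimple part of $X+Y'$ by $\H(\bar F)$ to $X''\in\t\otimes\bar F$. The roots of $\H$ take values of valuation at least $-t$ on both $X$ and $X''$. The characters of $\H$ take the same values on $X''-X$ as on $Y'$, and these too have valuation at least $-t$. Together, these roots and characters span a sublattice of $X^*(\T)$ of bounded index. Hence $v(X,X')\geq-t-O(1)$.
\end{proof}

\subsection{Large $p$}\label{ss:large}

Suppose that $p$ is large. The Galois and Weyl groups of a maximal torus permute the at most $N$ weights of our faithful representation. So we may take $F'/F$ tame, and $p\nmid|W|$. We identify $\g^*$ with $\g$ by an invariant form that matches the depth functions \cite[Proposition 4.1]{AR00}. Then $B_X$ and $\ad X$ have the same singular depths.

For a twisted Levi subgroup $\H$, write $\B(\H)\subset\B$ for the image of its enlarged building. We use the standard properties of tame descent. The function $d_x$ is compatible with extension to $F'$, and $\B(\H)=\B(\H,F')\cap\B$. For $x\in\B(\H)$, the decomposition $\g=\h\oplus\h^\perp$ splits $d_x$, and $\h_{x,t}=\h\cap\g_{x,t}$. For $Y\in\h$, the number $\depth(Y)=\sup_xd_x(Y)$ is the same in $\h$ as in $\g$. It is the least valuation of $d\chi(Y_{\mathrm{ss}})$, as $\chi$ ranges over the characters of a maximal torus whose Lie algebra contains $Y_{\mathrm{ss}}$ (see \cite{AD02} and \cite[Lemma 2.3 and its proof]{KSV20}). In particular, finite depths lie in a discrete set.

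For $X\in\t$ and a connected reductive subgroup $\M\supset\T$, let $X^\M$ be the component of $X$ in the center of $\m$. It is the average of $X$ over the Weyl group of $\M$. The reflection in $\alpha$ changes $X$ by $d\alpha(X)H_\alpha$, where $H_\alpha$ is the coroot, and $p\nmid|W|$. Therefore
\begin{equation}\label{eq:average}
\depth(X-X^\M)\geq\min\{\val d\alpha(X)\mid\alpha\text{ a root of }\M\}.
\end{equation}
Taking for $\M$ the subgroup whose roots satisfy $\val d\alpha(X)>-r$, we find that $\Gamma=X^\M$ is $r$-reduced with centralizer $\M$, and that $X\in\Gamma+\m_{(-r)+}$.

The following statement extends a lemma of Kim and Murnaghan on good elements \cite[\S2.3]{KM03}.

\begin{prop}\label{prop:position}
Let $\Gamma$ be $r$-reduced, with centralizer $\H$, and let $Y\in\h_{(-r)+}$. Then
\[
\B_r(\Gamma+Y)=\{x\in\B(\H)\mid Y\in\h_{x,-r}\}.
\]
\end{prop}

\begin{proof}
Put $X=\Gamma+Y$. The valuations $\mu_i$ of the eigenvalues of $\ad X$ are at most $-r$ on $\h^\perp$, where they agree with those of $\ad\Gamma$, and exceed $-r$ on $\h$. By \eqref{eq:newton}, at every point we have
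\[
\beta_k(x,X)\leq\sum_{i\leq k}\min(\mu_i,-r)\quad(k\geq1),\qquad\beta_0(x,X)\leq\min(\depth\Gamma,-r).
\]
For $x$ in the right-hand set, which is nonempty, $\beta(x,X)=\beta(x,\Gamma)$ attains all these bounds. So that set lies in $\B_r(X)$.

Conversely, let $x\in\B_r(X)$. Then $\min(s_i,-r)=\min(\mu_i,-r)$ for all $i$. Lemma \ref{lm:HN} with $\delta=0$ shows that the projection to $\h$ along $\h^\perp$ has depth at least $0$, and that $d_x(\ad Y|_\h)\geq-r$. (If $\H=\G$, this is clear.)

Over $F'$, choose a parabolic subgroup $\H\mathrm U$, and write $x=gx_1$ with $g\in\mathrm U(F')$ and $x_1\in\B(\H,F')$. Let $Z$ be the sum of the $H_\alpha$ over the roots of $\mathrm U$. It is central in $\h\otimes F'$, it satisfies $d_{x_1}(Z)\geq0$, and it acts on $\Lie\mathrm U$ with positive integer eigenvalues $j\leq3N<p$. Now $d_x({}^gZ)\geq0$, and ${}^gZ$ projects to $Z$. Hence $d_x(Z)\geq0$, that is, $d_{x_1}({}^{g^{-1}}Z)\geq0$. Write $g^{-1}=\exp\sum U_j$ with $[Z,U_j]=jU_j$. The $j$th component of ${}^{g^{-1}}Z$ is $-jU_j$ plus a $p$-integral Lie polynomial in the earlier $U_{j'}$. By induction, $d_{x_1}(U_j)\geq0$ for all $j$. So $g$ fixes $x_1$, and $x\in\B(\H)$.

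Finally, expand $Y$ in a Chevalley basis of $\h\otimes F'$ that splits $d_x$, and bracket with coroots and root vectors. The bound $d_x(\ad Y|_\h)\geq-r$ and \eqref{eq:average} show that $Y$ lies in $\h_{x,-r}$ modulo the center. Its central component has depth greater than $-r$, so $Y\in\h_{x,-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}(i)]
Each element of $\Gamma+\h_{(-r)+}$ lies in $\Gamma+L_y$ for some $y\in\B(\H)=\B_r(\Gamma)$. So $\Omega(\Gamma)$ lies in one $r$-class. Lemma \ref{lm:Hensel}, with $X=\Gamma$ and $t=r$, gives
\begin{equation}\label{eq:blob}
\Gamma+L_y\subset\Omega(\Gamma)\qquad(y\in\B(\H)).
\end{equation}
Let $X=\Gamma+Y$ with $Y\in\h_{(-r)+}$, and let $x\in\B_r(X)$. Move from $x$ towards a point of $\B(\H)$ at which $Y$ has depth greater than $-r$. By Proposition \ref{prop:position} and concavity, we find
\begin{equation}\label{eq:nearby}
\text{points $y\in\B(\H)$, arbitrarily near $x$, with }X+L_x\subset\Gamma+L_y.
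\end{equation}
Thus $\Omega(\Gamma)$ is a whole $r$-class. Every $r$-class is open, so contains a semisimple element, and hence is of this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Proposition \ref{prop:wild} shows that $\D$ is a union of $r$-classes. For large $p$, Theorem \ref{thm:large}(i) shows this with $c=0$. It remains to see that $E_\D$ is stable, and here we argue as in \cite{BKV16}. The set $\D$ is a union of stable conjugacy classes, so $\one_\D$ is a stable distribution. The Fourier transform of a stable distribution is stable \cite[Corollaire 1.6]{Wal97}. Finally, $\exp$ preserves stable conjugacy and measure on $\g_{\exp}$, which is a union of stable classes and supports $\check\one_\D$.
\end{proof}

\section{The proof of Theorem \ref{thm:large}(ii) and (iii) --- there are no other projectors}

In this section $p$ is large, $\Gamma$ is $r$-reduced, and $\H=\mathrm C_\G(\Gamma)$.

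\subsection{Types contained in the representations of $\tlG_\Omega$}

\begin{lm}\label{lm:types}
Let $\pi\in\tlG_{\Omega(\Gamma)}$. There is $y\in\B(\H)$ with the following property. For every lattice $\k\subset\g_{y,r}$ that is a Lie subalgebra, with $\Lambda_\Gamma$ trivial on $[\k,\k]$, the representation $\pi$ contains the character $\Lambda_\Gamma\circ\log$ of $\exp\k$.
\end{lm}

\begin{proof}
Put $\Omega=\Omega(\Gamma)$ and $C_y={}^{G_{y,0+}}(\Gamma+L_y)$. Choose $x$ with $\pi(e_{\Omega_x})\neq0$. By \eqref{eq:nearby}, the set $\Omega_x$ is covered by $x$-admissible conjugates of sets $C_y$ with $y\in\B(\H)$. So $\pi(e_{C_y})\neq0$ for one such $y$.

The idempotent of the character in question is $\check\one_{\Gamma+\k^\perp}\circ\log$, where $\k^\perp\supset L_y$ is the annihilator of $\k$. Its average under conjugation by $G_{y,0+}$ is $\check\varphi\circ\log$, where $\varphi$ is a positive constant on $C_y$. By Lemma \ref{lm:KV}, the convolution of this average with $e_{C_y}$ is a nonzero multiple of $e_{C_y}$. So the idempotent is nonzero on $\pi$.
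\end{proof}

Suppose that $\Gamma$ is good of depth $-r$. By \eqref{eq:blob}, each good coset of depth $-r$ lies in one $r$-class, and so weakly associate good cosets lie in the same class. Conversely, $\Omega(\Gamma)$ is covered by the conjugates of the mutually associate cosets $\Gamma+L_y$, $y\in\B(\H)$. Hence $\Omega(\Gamma)=\g_{\Kclass}$. The dual blob of a type in $\Kclass$ at $x$ is an $x$-admissible subset of $\Omega(\Gamma)_x$, so any $\pi$ containing the type lies in $\tlG_{\Omega(\Gamma)}$. Lemma \ref{lm:types} with $\k=\g_{y,r}$ gives the reverse inclusion. This proves the first half of Theorem \ref{thm:large}(ii).

\subsection{Review of the refined types}\label{ss:Yu}

Let $-r_{d-1}<\dots<-r_0<0$ be the valuations of the nonzero root values of $\Gamma$. Let $\G^i$ be the twisted Levi subgroup whose roots satisfy $\val d\alpha(\Gamma)>-r_i$, and put $\G^d=\G$. Thus $\G^0=\H$. Write $\Gamma=\sum\Gamma_i$, with $\Gamma_i=\Gamma^{\G^i}-\Gamma^{\G^{i+1}}$ for $i<d$ and $\Gamma_d=\Gamma^\G$. By \eqref{eq:average}, for $i<d$ the element $\Gamma_i$ has depth $-r_i$ and is $\G^{i+1}$-generic in the sense of \cite[\S8]{Yu01}. Since $\Gamma_i$ kills $[\g^i,\g^i]$, we can extend $\Lambda_{\Gamma_i}\circ\log$ to a character $\phi_i$ of $G^i$, by working on the torus $\G^i/\G^i_{\mathrm{der}}$.

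For $x\in\B(\H)$, put
\[
K_x^+=G^0_{x,0+}G^1_{x,(r_0/2)+}\cdots G^d_{x,(r_{d-1}/2)+},\qquad
K_x^1=G^0_{x,0+}G^1_{x,r_0/2}\cdots G^d_{x,r_{d-1}/2}.
\]
Let $\k_x^+\subset\g_{x,0+}$ be the sum of the lattices corresponding to the factors of $K_x^+$. It is a Lie subalgebra contained in $\g^i+\g_{x,(r_i/2)+}$ for each $i<d$. So every $\Lambda_{\Gamma_i}$ is trivial on $[\k_x^+,\k_x^+]$, and $\phi=\Lambda_\Gamma\circ\log$ is a character of $\exp\k_x^+\supset K_x^+$. On $K_x^+$ it is Yu's character $\prod\hat\phi_i$, since $\log$ induces the Moy--Prasad isomorphisms used to define the $\hat\phi_i$. The pairs $(K_x^+,\phi)$ are the refined types of \cite{KM06,Kim07}. Write $e_x^+$ for their idempotents.

We need two results from the theory of types. Let $H_x$ be the largest compact subgroup of the stabilizer of $x$ in $H$.
\begin{enumerate}[label=(\alph*)]
\item We have $H_xK_x^1/K_x^1=H_x/H_{x,0+}$. There is a representation $\kappa_x$ of $H_xK_x^1$ whose restriction to $K_x^1$ is irreducible, with character equal to $(\dim\kappa_x)\phi$ on $K_x^+$ and zero elsewhere on $K_x^1$. This is the Heisenberg--Weil construction \cite[\S\S4, 11]{Yu01}.
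\item Let $\M$ be a minimal Levi subgroup of $\H$, and $M_c$ the maximal compact subgroup of $M$. For $y\in\B(\M)\subset\B(\H)$ in general position, the restriction of $\kappa_y$ to $M_cK_y^1$ is a type for a single Bernstein component. This is the construction of \cite[\S7]{KY17}, with trivial depth-zero representation; see also \cite{Fin21}.
\end{enumerate}
In (b), the group $M_cK_y^1/K_y^1=M_c/M_{0+}$ has order prime to $p$. Indeed, an element of $p$-power order lifts to a topologically unipotent element of $M$. For large $p$, the latter is the exponential of an element of $\m_{0+}$, so lies in $M_{0+}$.

\subsection{Projectors supported on $G_{0+}$}

The next result should be compared with the indecomposability of the depth-zero category over $\overline{\mathbb Z}[1/p]$, due to Dat and Lanard \cite{DL22}.

\begin{prop}\label{prop:zero}
A Bernstein projector $z$ supported on $G_{0+}$ acts by the same scalar on all $\pi\in\tlG$ that contain $(K_x^+,\phi)$ for some $x\in\B(\H)$.
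\end{prop}

\begin{proof}
The projector $1-z$ is also supported on $G_{0+}$. Let $\tau$ be an irreducible representation of a compact open subgroup, and suppose that its idempotent $e_\tau$ agrees with a positive multiple of $e_x^+$ on topologically unipotent elements. By \eqref{eq:pos},
\begin{equation}\label{eq:compare}
z*e_\tau=0\iff z*e_x^+=0.
\end{equation}

Take first for $\tau$ the type in (b). It satisfies the condition above at $x=y$, by (a) and the remark following (b). After replacing $z$ by $1-z$ if necessary, we have $z*e_\tau=0$, and hence $z*e_y^+=0$. Since $\B(\H)$ is connected, it now suffices to show, for $x\in\B(\H)$ and all $x'\in\B(\H)$ near $x$, that $z*e_x^+=0$ if and only if $z*e_{x'}^+=0$.

We have $K_x^+\subset K_{x'}^+\subset H_{x,0}K_x^1$. The first inclusion gives the forward implication. For the other, take $\tau=\kappa_x\otimes\St$ on $H_{x,0}K_x^1$, where $\St$ is the Steinberg representation of $H_{x,0}/H_{x,0+}$. It is irreducible. The Steinberg character vanishes on nontrivial unipotent elements. So, on topologically unipotent elements, the character of $\tau$ is $(\dim\tau)\phi\one_{K_x^+}$. This shows that \eqref{eq:compare} applies. It also shows that the restriction of $\tau$ to the pro-$p$ group $K_{x'}^+$ contains $\phi$. Thus every representation containing $\tau$ contains $(K_{x'}^+,\phi)$. So $z*e_{x'}^+=0$ implies $z*e_\tau=0$, and then $z*e_x^+=0$.
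\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:large}(ii)]
Each $x\in\B(\H)$ has a neighborhood on which $\g_{x,0+}\subset\g_{y,t}$ for some fixed $t>0$. The group $H$ acts cocompactly on $\B(\H)$, and there are finitely many conjugacy classes of twisted Levi subgroups. So there is $r_*>0$, depending only on $\G$, such that for each $y\in\B(\H)$ some $x\in\B(\H)$ has $\g_{x,0+}\subset\g_{y,r_*}$.

Let $r\leq r_*$. By Lemma \ref{lm:types} with $\k=\k_x^+$, every $\pi\in\tlG_{\Omega(\Gamma)}$ contains some $(K_x^+,\phi)$. Proposition \ref{prop:zero}, applied to $z=E_{\Omega(\Gamma)}$, gives the converse.
\end{proof}

\subsection{Domains whose Fourier transforms are supported on $\g_r$}

\begin{prop}\label{prop:Lie}
If $\D\subset\g$ is a $G$-domain and $\check\one_\D$ is supported on $\g_r$, then $\D$ is a union of $r$-classes.
\end{prop}

\begin{proof}
The complement of $\D$ satisfies the same hypothesis. So it suffices to assume that $\Gamma\notin\D$ and show that $\D$ misses $\Gamma+\h_{(-r)+}$. Suppose that it does not. Since $\D$ is closed and invariant, it misses $\Gamma+\h_t$ for large $t$. So there is a largest depth $-u$ of an element $Y_0\in\h$ with $\Gamma+Y_0\in\D$, and $u<r$. Choose $x\in\B(\H)$ with $Y_0\in\h_{x,-u}$.

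For $Y\in\g_{x,-u}$, put
\[
\varphi(Y)=\vol\bigl(\D\cap(\Gamma+Y+\g_{x,(-u)+})\bigr).
\]
Then $\varphi\geq0$ and $\varphi(Y_0)>0$. Lemma \ref{lm:Hensel} gives $\varphi(Y)=\varphi(Y_\h)$. It also shows that $\D$ misses $\Gamma+\g_{y,(-u)+}$ for all $y\in\B(\H)$. Regard $\varphi$ as a function on $\h_{x,-u}/\h_{x,(-u)+}$, and let $\psi$ be its inverse finite Fourier transform, a function on $V=\h_{x,u}/\h_{x,u+}$. Then $\psi(0)>0$. For $y\in\B(\H)$ near or equal to $x$, the function $\varphi$ vanishes on $\h_{y,(-u)+}$, and so
\begin{equation}\label{eq:sums}
\sum_{Z\in V_y}\psi(Z)=0,\qquad\text{where }V_y=\h_{y,u}/\h_{x,u+}.
\end{equation}

Because $\varphi(Y)=\varphi(Y_\h)$, the number $\psi(Z)$ is a constant multiple of the value of $\check\one_\D$ on the function $\Lambda_\Gamma\one_{Z+\g_{x,u+}}$. So, if $\psi(Z)\neq0$, then $Z+Z'\in\g_r$ for some $Z'\in\g_{x,u+}$. Move slightly from $x$ towards a point at which $Z+Z'$ has depth at least $r$. Both $Z+Z'$ and $Z'$ then have depth greater than $u$. Hence $\depth(Z)>u$.

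Let $\Lk$ be the space of directions at $x$ in the reduced building of $\H$. Subdivide it so that $V_y$, for $y\neq x$ near $x$, depends only on the cell $\sigma$ containing the direction of $y$, and write $V_\sigma$ for it. Put
\[
\St_u=\one_V-\sum_{\sigma\subset\Lk}(-1)^{\dim\sigma}\one_{V_\sigma}.
\]
Then $\St_u(Z)=1-\chi(\Lk_Z)$, where $\Lk_Z$ is the closed subcomplex formed by the $\sigma$ with $Z\in V_\sigma$. The space $\Lk_0=\Lk$ is the join of a spherical building and a sphere. By the Solomon--Tits theorem, it is empty or is homotopy equivalent to a nontrivial wedge of spheres of one dimension. So $\St_u(0)\neq0$.

Now let $Z\neq0$ in $V$, with $\psi(Z)\neq0$. Since $\depth(Z)>u$, there is a direction $\lambda_0$ along which $d_y(Z)$ increases strictly. By concavity, no direction in $\Lk_Z$ is opposite to $\lambda_0$, and the arc from any such direction to $\lambda_0$ stays in $\Lk_Z$. So $\Lk_Z$ is contractible, and $\St_u(Z)=0$. By \eqref{eq:sums},
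\[
0=\sum_{Z\in V}\psi(Z)\St_u(Z)=\psi(0)\St_u(0),
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}(iii)]
Theorem \ref{thm:main} gives the two ``if'' statements, and Proposition \ref{prop:Lie} gives the converse for domains. Let $z$ be a projector supported on $G_r$. By Proposition \ref{prop:zero} and Theorem \ref{thm:large}(ii), it is constant on $\tlG_\Omega$ for each $r_*$-class $\Omega$. So $z=E_\D$ for a union $\D$ of $r_*$-classes, and $\check\one_\D=\log_!z$ is supported on $\g_r$. By Proposition \ref{prop:Lie}, the set $\D$ is a union of $r$-classes. The sum of their projectors is supported on $G_r$ and has the same push-forward as $z$, so it equals $z$.
\end{proof}

\section{An example --- idempotence is needed in the converse}\label{sec:example}

\begin{prop}
Let $\G$ be the unramified quasi-split group $\mathrm{SU}_3$. Suppose that $p$ is large and that the residue field has $q\equiv-1\pmod3$ elements, and choose $r$ so small that $G_r=G_{0+}$. Then some element of $\Z(\G)$ supported on $G_r$ is not a linear combination, finite or infinite, of the $E_\Omega$.
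\end{prop}

\begin{proof}
Let $x$ be hyperspecial, so that $G_{x,0}/G_{x,0+}=\mathrm{SU}_3(\mathbb F_q)$. This group has three regular unipotent classes. They are permuted cyclically by a diagonal element $t\in\mathrm U_3(\mathbb F_q)$ whose cube acts as an inner automorphism. Let $\zeta$ take the three cube roots of unity as its values on these classes, and vanish elsewhere. Then $t$ multiplies $\zeta$ by a nontrivial scalar. Each principal series representation of $\mathrm{SU}_3(\mathbb F_q)$ is $t$-stable and has at most two constituents, so $t$ fixes each constituent. Hence $\zeta$ is a linear combination of the idempotents $e_\rho$ of cuspidal representations $\rho$.

The compact inductions $\pi_\rho$ of the $\rho$ are irreducible and pairwise inequivalent, and $\pi_\rho$ is the only irreducible representation containing $\rho$ \cite[\S6]{MP96}. So $\sum_{g\in G/G_{x,0}}{}^ge_\rho$ is the projector onto $\pi_\rho$. Therefore $z=\sum_{g\in G/G_{x,0}}{}^g\zeta$ lies in $\Z(\G)$, and it is supported on $G_{0+}$. It is nonzero on some $\pi_\rho$, and zero on the trivial representation. Both of these have nonzero $G_{x,r}$-fixed vectors, so both belong to $\tlG_{\Omega(0)}$.
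\end{proof}

\end{document}
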